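# A short proof of the Shi–Tam theorem on compact manifolds with nonnegative scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Tam proved that if a compact spin manifold has nonnegative scalar curvature and its boundary has positive mean curvature and is isometric to a strictly convex Euclidean hypersurface, then the total mean curvature of the boundary is at most that of the hypersurface. Equality holds only for Euclidean domains. We give a short proof of this theorem in all dimensions $n\ge3$, including disconnected boundaries and the case of equality. The proof uses no asymptotically flat extension and no form of the positive mass theorem. It rests on one identity, which shows that a lower bound for a weighted Dirac eigenvalue is preserved by a diffusion that keeps the difference of the two total mean curvatures constant.

## §0 Introduction

Nonnegative scalar curvature restricts the geometry of a manifold at infinity and at its boundary. The basic restriction at infinity is the positive mass theorem of Schoen–Yau [SY] and Witten [W]. Its counterpart for compact manifolds is the following theorem of Shi and Tam [ST], which says that the Brown–York mass is nonnegative. As in [ST], manifolds are oriented. The manifold $\Omega$ is connected, and mean curvature is taken with respect to the outward normal.

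**Theorem 1 (Shi–Tam).** *Let $(\Omega^3,g)$ be a compact Riemannian manifold with nonnegative scalar curvature, whose smooth boundary has positive Gaussian curvature and positive mean curvature $H$. Let $\Sigma$ be a component of $\partial\Omega$, and let $H_0$ be the mean curvature of its isometric embedding in $\mathbb R^3$. Then*
$$\int_\Sigma H\,d\sigma\le\int_\Sigma H_0\,d\sigma. \tag{0.1}$$
*If equality holds, then $\partial\Omega=\Sigma$ and $\Omega$ is isometric to a domain in $\mathbb R^3$.*

Shi and Tam also proved a version for spin manifolds of any dimension. This is Theorem 4.1 below, and our proof treats all dimensions together.

The proof in [ST] attaches asymptotically flat ends to $\Omega$ by Bartnik's quasi-spherical method [B]. It then computes their asymptotics and ADM masses, and proves a positive mass theorem for the resulting Lipschitz metric. For the inequality, the last step can be replaced by Miao's smoothing [M] together with the smooth positive mass theorem.

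Several authors have instead used spinors on $\Omega$ itself. Hijazi and Montiel [HM] obtained the weaker inequality $\int H\le\int H_0^2/H$, and showed that it implies the positive mass theorem. Mondal and Yau treated a class of nearly Euclidean metrics in [MY1] and round boundaries in [MY2]. Montiel [Mo] proposed a general argument of this kind, but [MY1] points out a difficulty in its boundary value problem and regards the general case as open.

Our argument runs as follows. Let $D$ be the Dirac operator of $\Sigma$. For a function $f>0$, let $\lambda(\Sigma,f)$ be the least $\lambda\ge0$ for which $D\psi=\frac\lambda2f\psi$ has a nonzero solution. The manifold $\Omega$ enters the inequality only through the bound $\lambda(\Sigma,H)\ge1$ of [HM], whose short proof we include. Testing the condition $\lambda(\Sigma,f)\ge1$ on a constant spinor of $\mathbb R^n$ gives
$$2\int_\Sigma(H_0-f)\,d\sigma\ \ge\ -\int_\Sigma\frac{(H_0-f)^2}{f}\,d\sigma. \tag{0.2}$$
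We let $f$ diffuse along the parallel hypersurfaces of $\Sigma$ in $\mathbb R^n$, in such a way that the left side of (0.2) is constant and the right side tends to zero. Completing a square shows that the condition $\lambda\ge1$ persists. This proves the following estimate, and (0.1) follows on taking $f=H$.

**Theorem 2.** *Let $\Sigma\subset\mathbb R^n$, $n\ge3$, be a closed strictly convex hypersurface with mean curvature $H_0$. For every smooth function $f>0$ on $\Sigma$,*
$$\lambda(\Sigma,f)\int_\Sigma f\,d\sigma\le\int_\Sigma H_0\,d\sigma .$$
*If equality holds, then $f$ is a constant multiple of $H_0$.*

For constant $f$ this is a result of Raulot [R], who derived it from the Shi–Tam extension and Herzlich's positive mass theorem.

The idea of solving a parabolic equation on the parallel hypersurfaces, with barriers depending only on the distance, comes from [B, ST]. Our equation differs from theirs in its zeroth order term; see [WW] for other deformations of mean curvature based on the quasi-spherical equation. The use of constant spinors in (0.2) and in the case of equality follows [HM]. The step added here is the preservation of the eigenvalue bound in §3.

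That step makes the derivative estimates at infinity, the asymptotic expansion and the mass computation of [ST, §2] unnecessary, together with all of [ST, §3]. The rigidity theorems for convex hypersurfaces used in [ST, §4] are not needed either. Besides elliptic theory on closed manifolds, we quote two standard existence results on compact manifolds, labelled (P) and (E), and the Weyl embedding theorem when $n=3$. We do still use the parallel hypersurfaces, so we do not claim a proof that takes place on $\Omega$ alone.

In §1 we collect the spinor formulas. In §2 we solve the diffusion equation. Theorem 2 is proved in §3, and Theorem 1 and its higher dimensional version are proved in §4.

## §1 The Dirac operator of a hypersurface

In this section we fix conventions and define the eigenvalue $\lambda$. Formulas (1.1)–(1.4) are standard; see [LM, HM].

Let $M^n$ be a Riemannian spin manifold with spinor connection $\bar\nabla$, Dirac operator $\bar D$ and scalar curvature $\bar R$. Clifford multiplication is skew-Hermitian, with $X\cdot X\cdot=-|X|^2$. Let $\Sigma\subset M$ be a closed hypersurface with unit normal $\nu$, shape operator $AX=\bar\nabla_X\nu$, mean curvature $H=\operatorname{tr}A$ and intrinsic scalar curvature $R$. Let $e_1,\dots,e_{n-1}$ be a local orthonormal frame of $\Sigma$. On the restriction of the spinor bundle to $\Sigma$, put
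$$c(X)=\nu\cdot X\cdot\ ,\qquad \nabla_X=\bar\nabla_X-\tfrac12c(AX)\qquad(X\in T\Sigma), \tag{1.1}$$
$$D=\sum_ic(e_i)\nabla_{e_i},\qquad T=\sum_ic(e_i)\bar\nabla_{e_i}=D-\tfrac12H. \tag{1.2}$$
Then $c$ is a skew-Hermitian Clifford multiplication, and $\nabla$ is induced by the Levi-Civita connection of $\Sigma$. The operator $D$ is elliptic and formally self-adjoint, anticommutes with $\nu\cdot$, and satisfies the Lichnerowicz formula
$$D^2=\nabla^*\nabla+\tfrac14R. \tag{1.3}$$
Integrating the Lichnerowicz formula of $M$ over a compact smooth domain $U$ gives
$$\int_U\Big(|\bar\nabla\Psi|^2+\tfrac14\bar R|\Psi|^2-|\bar D\Psi|^2\Big)=\int_{\partial U}\langle T\Psi,\Psi\rangle, \tag{1.4}$$
where $T$ is formed with the outward normal. Reversing the normal changes the sign of $T$.

The restricted bundle is associated with the induced spin structure of $\Sigma$, through the spin representation of $\mathrm{Spin}(n)$ restricted to $\mathrm{Spin}(n-1)$. Hence this bundle, together with $c$, $\nu\cdot$, $\nabla$ and $D$, depends only on the metric, orientation and spin structure of $\Sigma$.

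For a smooth function $f>0$ on $\Sigma$, define $\lambda(\Sigma,f)\ge0$ by
$$\lambda(\Sigma,f)^2=\inf_{\psi\not\equiv0}\ \frac{4\int_\Sigma f^{-1}|D\psi|^2\,d\sigma}{\int_\Sigma f|\psi|^2\,d\sigma}, \tag{1.5}$$
where $\psi$ ranges over smooth spinors. Note that $\lambda(\Sigma,tf)=t^{-1}\lambda(\Sigma,f)$ for constants $t>0$.

**Lemma 1.1.** *Let $\lambda=\lambda(\Sigma,f)$.*

(a) *There is a smooth spinor $\psi\not\equiv0$ with $D\psi=\frac\lambda2f\psi$.*

(b) *If $\Sigma\subset\mathbb R^n$ has mean curvature $H_0$ and $\lambda\ge1$, then (0.2) holds.*

*Proof.* The operator $2f^{-1}D$ is elliptic and self-adjoint in $L^2(f\,d\sigma)$. By (1.5), $\lambda$ is the least absolute value of its eigenvalues. Multiplication by $\nu$ reverses the sign of an eigenvalue, which gives (a).

A constant unit spinor $\phi$ of $\mathbb R^n$ satisfies $D\phi=\frac12H_0\phi$ by (1.2). Inserting it in (1.5) gives
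$$0\le\int_\Sigma\Big(\frac{H_0^2}f-f\Big)d\sigma=\int_\Sigma\Big(2(H_0-f)+\frac{(H_0-f)^2}{f}\Big)d\sigma.\qquad\square$$

## §2 A diffusion equation on the parallel hypersurfaces

In this section and the next, $\Sigma\subset\mathbb R^n$, $n\ge3$, is a closed strictly convex hypersurface. That is, it is the smooth boundary of a convex body, and its principal curvatures $k_i$ are positive. Fix a constant $a$ with $a>1/k_i$ on $\Sigma$ for all $i$.

For $r\ge0$, we identify $\Sigma$ with the parallel hypersurface $\Sigma_r$ by $x\mapsto x+r\nu(x)$. The symbols $A$, $H_0$, $R$, $\Delta$, $d\sigma_r$ denote the shape operator, mean curvature, scalar curvature, Laplacian and volume element of $\Sigma_r$. The Gauss equation reads $R=H_0^2-|A|^2$.

**Lemma 2.1.** *For $r\ge0$,*
$$\partial_r(H_0\,d\sigma_r)=R\,d\sigma_r,\qquad \frac R{H_0}>\frac{n-2}{r+a},\qquad \int_{\Sigma_r}H_0\,d\sigma_r\le C(r+a)^{n-2}.$$

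*Proof.* The principal curvatures of $\Sigma_r$ are $\kappa_i=k_i/(1+rk_i)>1/(r+a)$, and $d\sigma_r=\prod_i(1+rk_i)\,d\sigma$. Thus $\partial_rH_0=-|A|^2$ and $\partial_r\,d\sigma_r=H_0\,d\sigma_r$, which gives the first assertion. The second follows from $R=\sum_i\kappa_i\sum_{j\ne i}\kappa_j$. The third holds because $H_0\,d\sigma_r$ is a polynomial of degree $n-2$ in $r$. $\square$

Given a smooth function $f_0>0$ on $\Sigma$, consider the initial value problem
$$H_0\,\partial_ru=u^2\Delta u+R\,(u-u^2),\qquad u(\cdot,0)=H_0/f_0. \tag{2.1}$$
For a positive solution, put $w=1/u$ and $f=H_0w$. Then $f(\cdot,0)=f_0$, and (2.1) becomes
$$H_0\,\partial_rw=-\Delta u+R\,(1-w). \tag{2.2}$$
By the first identity of Lemma 2.1, this is the conservation law
$$\partial_r\big((H_0-f)\,d\sigma_r\big)=\Delta u\;d\sigma_r. \tag{2.3}$$

**Lemma 2.2.** *Choose $0<\alpha<1$ and $\beta>0$ with $-\alpha<w(\cdot,0)-1<\beta$, and put $\eta(r)=\big(\frac a{r+a}\big)^{n-2}$. As long as a positive solution exists,*
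$$-\alpha\eta<w-1<\beta\eta .$$

*Proof.* Suppose not, and consider the first $r>0$ at which equality occurs at some point.

If $w-1=\beta\eta$ there, then $\partial_rw\ge\beta\eta'$. Also $u(\cdot,r)$ has a minimum at that point, so $\Delta u\ge0$. By (2.2) and Lemma 2.1,
$$\partial_rw\le-\frac R{H_0}\beta\eta<-\frac{n-2}{r+a}\beta\eta=\beta\eta',$$
a contradiction.

If $w-1=-\alpha\eta$ there, then $\partial_rw\le-\alpha\eta'$ and $\Delta u\le0$. Now (2.2) gives $\partial_rw\ge\frac R{H_0}\alpha\eta>-\alpha\eta'$, again a contradiction. $\square$

We use the following standard result.

**(P)** *Let $\Delta$ be the Laplacian of a smooth family of metrics $g_r$, $r\ge0$, on a closed manifold. Let $p(x,r,u)>0$ and $q(x,r,u)$ be smooth for $r\ge0$, $u>0$. For smooth positive initial data, the equation $\partial_ru=p\,\Delta u+q$ has a smooth positive solution on a maximal interval $[0,r_*)$. If $u$ stays between two positive constants, then $r_*=\infty$.*

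For the quasilinear theory see [LSU, Ch. V]. The last assertion holds because the equation is then uniformly parabolic on bounded intervals. The Hölder estimate of [KS] and the Schauder estimates bound all derivatives of $u$ there, so the solution can be continued.

**Theorem 2.1.** *Problem (2.1) has a smooth positive solution on $\Sigma\times[0,\infty)$. The function $f=H_0/u$ has the following properties:*

(a) *$\int_{\Sigma_r}(H_0-f)\,d\sigma_r$ is independent of $r$;*

(b) *$\int_{\Sigma_r}f^{-1}(H_0-f)^2\,d\sigma_r\to0$ as $r\to\infty$.*

*Proof.* Lemma 2.2 gives $1-\alpha<w<1+\beta$, so the solution exists for all $r$ by (P). Integrating (2.3) gives (a). By Lemmas 2.1 and 2.2, the integral in (b) is
$$\int_{\Sigma_r}\frac{(1-w)^2}{w}H_0\,d\sigma_r\le C\eta^2(r+a)^{n-2}=O(r^{2-n}).\qquad\square$$

## §3 The eigenvalue estimate on convex hypersurfaces

In this section we prove Theorem 2. Let $u$ and $f$ be as in Theorem 2.1, and write $\lambda(r)=\lambda(\Sigma_r,f(\cdot,r))$.

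Let $\mathbb S$ be the space of constant spinors of $\mathbb R^n$. Through the identification of $\Sigma_r$ with $\Sigma$, a spinor on any $\Sigma_r$ is a map $\Sigma\to\mathbb S$. On this fixed space of maps, consider the Hermitian forms
$$Q_r(\psi,\chi)=\int_{\Sigma_r}\big\langle D\psi-\tfrac12f\psi,\chi\big\rangle\,d\sigma_r ,$$
where $D$ is the operator of $\Sigma_r$. We write $Q_r'$ for the derivative in $r$.

**Lemma 3.1.** *Suppose that $D\psi=\frac12f\psi$ on $\Sigma_r$ for one value of $r$. At that value,*
$$Q_r'(\psi,\psi)=\int_{\Sigma_r}\Big(u\sum_i\Big|\nabla_{e_i}\psi+\frac1{2u}c(Ae_i)\psi\Big|^2+\frac{(u-1)^2}{4u}R\,|\psi|^2\Big)d\sigma_r. \tag{3.1}$$
*In particular, $Q_r'(\psi,\psi)>0$ if $\psi\not\equiv0$ and $u(\cdot,r)\not\equiv1$.*

*Proof.* Regard $\psi$ as a spinor on the exterior of $\Sigma$ that is constant along the normal lines. Then $\bar\nabla_\nu\psi=0$, so $|\bar D\psi|=|T\psi|$. By (1.2), for every $s\ge0$,
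$$Q_s(\psi,\psi)=\int_{\Sigma_s}\langle T\psi,\psi\rangle\,d\sigma_s+\frac12\int_{\Sigma_s}|\psi|^2(H_0-f)\,d\sigma_s .$$
To differentiate the first term, apply (1.4) to the Euclidean region between $\Sigma_r$ and $\Sigma_s$, divide by $s-r$ and let $s\downarrow r$. To differentiate the second, use (2.3) and integrate by parts, writing $\Delta u=\Delta(u-1)$. We obtain
$$Q_r'(\psi,\psi)=\int_{\Sigma_r}\Big(|\bar\nabla\psi|^2-|T\psi|^2+\tfrac12(u-1)\Delta|\psi|^2\Big)d\sigma_r. \tag{3.2}$$

Put $B=\sum_i\operatorname{Re}\langle\nabla_{e_i}\psi,c(Ae_i)\psi\rangle$. On $\Sigma_r$, formulas (1.1), (1.2) and (1.3) give respectively
$$
\begin{aligned}
|\bar\nabla\psi|^2&=|\nabla\psi|^2+B+\tfrac14|A|^2|\psi|^2,\\
|T\psi|^2&=\tfrac14(f-H_0)^2|\psi|^2,\\
\tfrac12\Delta|\psi|^2&=|\nabla\psi|^2+\tfrac14(R-f^2)|\psi|^2 .
\end{aligned}
$$
In the last line we used $D^2\psi=\frac14f^2\psi+\frac12c(\nabla f)\psi$ and $\operatorname{Re}\langle c(\nabla f)\psi,\psi\rangle=0$.

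The integrand in (3.2) is therefore $u|\nabla\psi|^2+B+\frac14V|\psi|^2$. Since $|A|^2=H_0^2-R$ and $f=H_0/u$, the coefficient $V$ is
$$
\begin{aligned}
V&=|A|^2-(f-H_0)^2+(u-1)(R-f^2)\\
&=2fH_0-uf^2+(u-2)R\\
&=\frac{H_0^2}u+(u-2)R\ =\ \frac{|A|^2}u+\frac{(u-1)^2}uR .
\end{aligned}
$$
Expanding the square in (3.1) gives the same integrand.

Finally, suppose that $\psi\not\equiv0$ and the right side of (3.1) vanishes. Then $\nabla_X\psi=-\frac1{2u}c(AX)\psi$ for all $X$. Since $c$ is skew-Hermitian and $\Sigma$ is connected, $|\psi|$ is a positive constant. As $R>0$, the second term forces $u(\cdot,r)\equiv1$. $\square$

**Lemma 3.2.** *If $\lambda(r_0)\ge1$ and $u(\cdot,r_0)\not\equiv1$, then $\lambda(r)>1$ for all $r>r_0$ sufficiently close to $r_0$.*

*Proof.* Otherwise there are $r_j>r_0$ with $r_j\to r_0$ and $\lambda_j=\lambda(r_j)\in[0,1]$. By Lemma 1.1(a), there are spinors $\psi_j$ of norm one in $L^2(\Sigma)$ with $D\psi_j=\frac12\lambda_jf\psi_j$ on $\Sigma_{r_j}$.

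The coefficients of $D$ and $f$ are smooth in $(x,r)$, so the elliptic estimate bounds $\psi_j$ uniformly in $W^{2,2}$. Along a subsequence, $\lambda_j\to\mu\in[0,1]$ and $\psi_j\to\psi\not\equiv0$ in $W^{1,2}$. The limit solves $D\psi=\frac\mu2f\psi$ on $\Sigma_{r_0}$, and so it is smooth. Since $\lambda(r_0)\ge1$, (1.5) shows that $\mu=1$.

By self-adjointness, $Q_{r_0}(\psi_j,\psi)=0$. Hence for large $j$,
$$\operatorname{Re}\frac{Q_{r_j}(\psi_j,\psi)-Q_{r_0}(\psi_j,\psi)}{r_j-r_0}=\frac{\lambda_j-1}{2(r_j-r_0)}\operatorname{Re}\int_{\Sigma_{r_j}}f\langle\psi_j,\psi\rangle\,d\sigma_{r_j}\le0,$$
because the last integral tends to $\int_{\Sigma_{r_0}} f|\psi|^2\,d\sigma_{r_0}>0$. The form $Q_r$ is given by a first order operator with coefficients smooth in $(x,r)$, so the left side tends to $Q'_{r_0}(\psi,\psi)$. This is positive by Lemma 3.1, a contradiction. $\square$

*Proof of Theorem 2.* Denote the given function by $f_0$. If $\lambda(\Sigma,f_0)=0$, the inequality is strict. Otherwise, after multiplying $f_0$ by a constant, we may assume that $\lambda(\Sigma,f_0)=1$. Put
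$$m=\int_\Sigma(H_0-f_0)\,d\sigma .$$
We must show that $m\ge0$, with equality only if $f_0=H_0$. Let $u$ solve (2.1).

Suppose that $m<0$. By Theorem 2.1(a), $u(\cdot,r)\not\equiv1$ for every $r$. The set $\{r\ge0:\lambda(r)\ge1\}$ contains $0$. It is closed, because by (1.5) $\lambda(r)^2$ is an infimum of continuous functions of $r$. By Lemma 3.2, it contains a right neighborhood of each of its points. Hence it is all of $[0,\infty)$. Lemma 1.1(b) and Theorem 2.1 now give
$$2m\ge-\int_{\Sigma_r}\frac{(H_0-f)^2}f\,d\sigma_r\longrightarrow0\qquad(r\to\infty),$$
a contradiction. This proves the inequality for every closed strictly convex hypersurface.

Suppose next that $m=0$ and $f_0\not\equiv H_0$. By Lemma 3.2, $\lambda(r)>1$ for some $r>0$. By Theorem 2.1(a), $\int_{\Sigma_r}f\,d\sigma_r=\int_{\Sigma_r}H_0\,d\sigma_r$. This contradicts the inequality just proved, applied to $\Sigma_r$. $\square$

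## §4 Total mean curvature of the boundary under nonnegative scalar curvature

In this section $(\Omega^n,g)$, $n\ge3$, is a compact connected Riemannian manifold with smooth nonempty boundary. We assume:

(i) $\Omega$ is spin;

(ii) the scalar curvature of $g$ is nonnegative;

(iii) the mean curvature $H$ of $\partial\Omega$ is positive.

For a spinor $\phi$ on $\partial\Omega$, put $\phi_\pm=\frac12(\phi\pm\sqrt{-1}\,\nu\cdot\phi)$. The two parts are pointwise orthogonal. Since $D$ anticommutes with $\nu\cdot$, we have $D(\phi_\pm)=(D\phi)_\mp$. We use the following standard linear existence result [HMZ, HM].

**(E)** *For each smooth spinor $\phi$ on $\partial\Omega$, there is a smooth spinor $\Psi$ on $\Omega$ with $\bar D\Psi=0$ in $\Omega$ and $\Psi_+=\phi_+$ on $\partial\Omega$. The same holds with $-$ in place of $+$.*

This is an instance of the Fredholm alternative. The conditions $\Psi_+=0$ and $\Psi_-=0$ are elliptic and adjoint to each other [BB]. If $\bar D\Psi=0$, Green's formula gives $\int_{\partial\Omega}|\Psi_+|^2=\int_{\partial\Omega}|\Psi_-|^2$. So a solution of either homogeneous problem vanishes on $\partial\Omega$, is parallel by (1.4), and is therefore zero.

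**Lemma 4.1 (Hijazi–Montiel [HM]).** *Let $\Sigma$ be a component of $\partial\Omega$. Then $\lambda(\Sigma,H)\ge1$. If $\phi\not\equiv0$ satisfies $D\phi=\frac12H\phi$ on $\Sigma$, then $\phi$ extends to a parallel spinor on $\Omega$, and $\partial\Omega=\Sigma$.*

*Proof.* Let $\phi\not\equiv0$ satisfy $D\phi=\frac\lambda2H\phi$ on $\Sigma$ with $\lambda\ge0$. Extend $\phi$ by zero to the other components of $\partial\Omega$. The two signs play the same role, so we may assume that $\int H|\phi_+|^2\ge\int H|\phi_-|^2$. In particular $\phi_+\not\equiv0$.

Take $\Psi$ as in (E). Since $D$ is self-adjoint and $D\Psi_+=\frac\lambda2H\phi_-$, formulas (1.2) and (1.4) give
$$
\begin{aligned}
2\int_\Omega|\bar\nabla\Psi|^2&\le\int_{\partial\Omega}\Big(4\operatorname{Re}\langle D\Psi_+,\Psi_-\rangle-H|\Psi_+|^2-H|\Psi_-|^2\Big)\\
&=\int_{\partial\Omega}H\Big(\lambda^2|\phi_-|^2-|\phi_+|^2-|\Psi_--\lambda\phi_-|^2\Big)\\
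&\le(\lambda^2-1)\int_{\partial\Omega}H|\phi_+|^2-\int_{\partial\Omega}H|\Psi_--\lambda\phi_-|^2 .
\end{aligned}
$$
Hence $\lambda\ge1$, and $\lambda(\Sigma,H)\ge1$ by Lemma 1.1(a).

If $\lambda=1$, then $\Psi$ is parallel and $\Psi=\phi$ on all of $\partial\Omega$. A nonzero parallel spinor vanishes nowhere, so $\partial\Omega$ has no other component. $\square$

**Theorem 4.1 (Shi–Tam).** *Let $\Omega$ satisfy (i)–(iii). Let $\Sigma$ be a component of $\partial\Omega$ that is isometric to a closed strictly convex hypersurface in $\mathbb R^n$ with mean curvature $H_0$. Then*
$$\int_\Sigma H\,d\sigma\le\int_\Sigma H_0\,d\sigma .$$
*If equality holds, then $\partial\Omega=\Sigma$ and $\Omega$ is isometric to the convex body $K$ bounded by that hypersurface.*

*Proof.* Identify $\Sigma$ with $\partial K$, and orient $\mathbb R^n$ so that the two boundary orientations agree. Since $\Sigma$ is a sphere of dimension at least two, it has only one spin structure. By §1, the spinor bundles of $\Omega$ and $\mathbb R^n$ are therefore identified along $\Sigma$, together with $c$, $\nabla$ and $D$. Lemma 4.1 and Theorem 2 give
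$$\int_\Sigma H\,d\sigma\le\lambda(\Sigma,H)\int_\Sigma H\,d\sigma\le\int_\Sigma H_0\,d\sigma .$$

Suppose that equality holds. By Theorem 2, $H$ is a constant multiple of $H_0$, and so $H=H_0$. Every constant spinor $\phi$ of $\mathbb R^n$ then satisfies $D\phi=\frac12H\phi$ on $\Sigma$. By Lemma 4.1, $\partial\Omega=\Sigma$, and each such $\phi$ extends to a parallel spinor on $\Omega$. The spinor bundle of $\Omega$ thus has a parallel frame, so $g$ is flat.

Let $A_\Omega$ and $A$ be the shape operators of $\Sigma$ in $\Omega$ and in $\mathbb R^n$. Applying (1.1) to $\phi\neq0$ in both manifolds gives
$$c(A_\Omega X)\phi=-2\nabla_X\phi=c(AX)\phi .$$
Hence $A_\Omega=A$.

Now attach $U=\mathbb R^n\setminus K$ to $\Omega$ along $\Sigma$, using the signed distance $t$ as a collar coordinate. Both pieces are flat and the shape operators agree. On both sides of $\Sigma$ the metric is therefore
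$$dt^2+g|_\Sigma\big((I+tA)\,\cdot\,,(I+tA)\,\cdot\,\big).$$
The result is a smooth complete flat manifold $N$, so there is a Riemannian covering $\pi:\mathbb R^n\to N$.

Since $U$ is simply connected, $\pi$ maps each component of $\pi^{-1}(U)$ isometrically onto $U$. An isometry between connected open subsets of $\mathbb R^n$ is the restriction of a rigid motion, so each component has compact complement in $\mathbb R^n$. Two such sets cannot be disjoint. Thus $\pi$ has one sheet, and $\Omega=N\setminus U$ is isometric to $K$. $\square$

*Proof of Theorem 1.* An oriented three-manifold is spin. By the Gauss–Bonnet theorem, $\Sigma$ is a sphere. By the solution of the Weyl problem [N], every smooth metric of positive Gaussian curvature on the sphere is realized by a smooth strictly convex surface in $\mathbb R^3$. Hence Theorem 4.1 applies. $\square$
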